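# Sharp limit theorems for the matching number and rank of sparse random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $c>0$ we prove a local limit theorem for the matching number of a random graph of average degree $c$, with mean and variance in closed form. In $G(n,c/n)$ with $c\ne e$, we determine the mean up to $O(1)$ and obtain the optimal Berry–Esseen rate. At $c=e$ the mean has a correction of order exactly $n^{1/5}$. The central limit theorem, with the same rates, holds for the adjacency rank over every field and with arbitrary nonzero weights.

## 1. Introduction

Let $\nu(G)$ be the matching number of $G$. For $c>0$, let $a$ be the smallest solution of $a=\exp(-ce^{-ca})$, let $b=e^{-ca}$, and put
$$\mu=1-\frac{a+b+cab}{2},\qquad \sigma^2=\frac a2+\frac{(a+b)(1-a-b-ca)}4,\qquad \tau^2=\sigma^2-\frac{ca^2b^2}2 .$$
For $c\le e$ we have $a=b$ and $\sigma^2=a(1-a)-ca^2/2$.

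### Previous results

Karp and Sipser [8] proved that $\nu/n\to\mu$ in probability, in both $G(n,c/n)$ and $G(n,\lfloor cn/2\rfloor)$. Aronson, Frieze and Pittel [1] asked for a central limit theorem. This is due to Pittel [13] for $c<1$, to Kreačić [9] for $c>e$, and to Glasgow, Kwan, Sah and Sawhney [5] for all $c$.

The theorem of [5] gives no rate of convergence. It is centred at $\mathbb E\nu$, which its proof determines only up to $o(n)$. Its variance is an integral involving the solution of a system of differential equations, and the authors remark that it is unclear whether a more explicit expression exists. Budzinski and Contat [3] determined the size of the Karp–Sipser core at $c=e$ and suggested that their techniques might sharpen the estimate of $\mathbb E\nu$.

The real rank of the adjacency matrix also satisfies a central limit theorem [5, 6]. For $c\ne e$, its difference from $2\nu$ is bounded in probability [6]. For arbitrary fields and weights, van der Hofstad, Müller and Zhu [7] proved a law of large numbers.

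### New results

Put $\Delta=1$ if $c\ne e$, and $\Delta=n^{1/5}$ if $c=e$. Let $\Phi$ be the standard normal distribution function.

**Theorem 1.** Fix $c>0$ and let $G\sim G(n,c/n)$. Then $\sigma^2>0$, and:

1. $\mathbb E\nu=\mu n+O(\Delta)$ and $\operatorname{Var}\nu=(\sigma^2+o(1))n$.
2. $\displaystyle\sup_t\big|\mathbb P(\nu\le\mu n+t\sigma\sqrt n)-\Phi(t)\big|=O(\Delta/\sqrt n)$.
3. $\displaystyle\sup_{k\in\mathbb Z}\Big|\mathbb P(\nu=k)-\frac{e^{-(k-\mu n)^2/(2\sigma^2n)}}{\sqrt{2\pi\sigma^2n}}\Big|=O(\Delta/n)$.
4. If $c=e$, then $\mu n-\mathbb E\nu$ is positive and of order $n^{1/5}$ for large $n$.

Since $\nu$ is integer-valued, the rate in part 2 is optimal for $c\neq e$.

Let $\mathbb F$ be a field. Let $J$ be a symmetric or skew-symmetric $n\times n$ matrix over $\mathbb F$ with nonzero off-diagonal entries. Define $A_{vw}=J_{vw}\mathbf 1_{vw\in E(G)}$.

**Theorem 2.** For $G\sim G(n,c/n)$ we have $\mathbb E|\operatorname{rk}A-2\nu|=O(\Delta)$. Parts 1, 2 and 4 of Theorem 1 hold for $\frac12\operatorname{rk}A$. All estimates are uniform in $\mathbb F$ and $J$.

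**Theorem 3.** Let $G\sim G(n,\lfloor cn/2\rfloor)$, and let $X$ be $\nu$ or $\frac12\operatorname{rk}A$. Then $\tau^2>0$, $\mathbb EX=\mu n+o(\sqrt n)$, $\operatorname{Var}X\sim\tau^2n$, and $(X-\mu n)/(\tau\sqrt n)\to\mathcal N(0,1)$ in distribution. For $\nu$, part 3 of Theorem 1 holds with $\tau$ in place of $\sigma$ and error $o(n^{-1/2})$.

We claim no rate in the model with a fixed number of edges.

### Method and conventions

We delete rows and columns one at a time and prove cavity equations whose errors telescope. Deleting columns is a form of the pinning used in [4, 7]. The cavity viewpoint follows [2, 7, 14]. Smoothing by an embedded binomial variable is a standard device; see [12]. Only part 4 of Theorem 1 and its rank analogue use an earlier limit theorem, namely that of [3].

Throughout, $p=c/n$ and $n$ is large. The letters $C,\kappa$ denote positive constants, independent of $n,\mathbb F,J$, that may change between occurrences. We use three standard facts.

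* **(F1)** The *Tutte matrix* is $A$ with $J$ skew-symmetric and its entries above the diagonal independent indeterminates over $\mathbb Q$. It has rank $2\nu$ [10].
* **(F2)** Deleting a leaf and its neighbour lowers $\nu$ by $1$ and $\operatorname{rk}A$ by $2$.
* **(F3)** If adding an edge changes a graph parameter $X$ by at most $2$, then in either model $\mathbb P(|X-\mathbb EX|>t)\le2e^{-\kappa t^2/(n+t)}$. This follows from the Bernstein and Azuma martingale inequalities [11].

Finally, write $\ell(x,x')=\int_0^1e^{-tx-(1-t)x'}dt$, so that $e^{-x'}-e^{-x}=(x-x')\ell(x,x')$.

## 2. Cavity equations

Conjugate $J$ by an independent uniform permutation. This preserves the joint law of $(\operatorname{rk}A,\nu)$ and makes the law of $A$ invariant under relabelling.

For $S\subseteq R\subseteq[n]$, let $M=A[R,S]$ be the submatrix with rows $R$ and columns $S$. Write $M^\Gamma=A[R,S\setminus\Gamma]$, $M^v=M^{\{v\}}$ and $M-v=A[R\setminus v,S\setminus v]$. Let $N(M)=\dim\ker M$, and define
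$$D(M)=\{v\in S:\ \xi_v\ne0\text{ for some }\xi\in\ker M\},$$
$$B(M)=\{v\in R:\ \text{row $v$ of $M^v$ lies in the span of the other rows of }M^v\}.$$
Then
$$N(M)-N(M^v)=\mathbf 1_{v\in D(M)},\qquad N(M^v)-N(M-v)=\mathbf 1_{v\in B(M)}-1.\tag{1}$$
Since $A^T=\pm A$, a kernel vector of $M$ is also a relation among the rows indexed by $S$. Hence $D\subseteq B$. Deleting columns shrinks $D$ and enlarges $B$. Put
$$x=p|D|,\qquad y=p|B|,\qquad U=y-x\ge0 .$$

For $0\le k\le j\le n$, the phrase "at $(j,k)$" refers to $M=A_{j,k}:=A[[j],[k]]$, and we write $r=pj$, $s=pk$. Let $h_{j,k}=\mathbb EU$ at $(j,k)$, with $h_{j,k}=h_{j,0}$ for $k<0$. This lies in $[0,r]$ and is nonincreasing in $k$. Define
$$\iota_{j,k}=p+\sum_{i\ge1}2^{-i}(h_{j,k-i}-h_{j,k}),\qquad \varepsilon_{j,k}=\iota_{j,k}+\iota_{j-1,k}+\iota_{j-1,k-1}+\iota_{j-1,k-2},$$
where $\iota_{j,k}=0$ unless $0\le k\le j$. Telescoping gives
$$\sum_{k=k_1}^{k_2}\iota_{j,k}\le p(k_2-k_1+1)+\sum_{i\ge1}i2^{-i}(h_{j,k_1-i}-h_{j,k_2}).\tag{2}$$
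In particular, $\sum_k\varepsilon_{j,k}\le C$.

**Lemma 4.** Let $v\in R$, let $\Gamma$ be its neighbourhood in $R$, and suppose $M'=M-v$ has $j'$ rows and $k'$ columns. Outside an event of probability $O(\iota_{j',k'})$:

* (a) $v\in B(M)$ if and only if $\Gamma\cap D(M')=\emptyset$;
* (b) for $v\in S$, if $\Gamma\cap B(M')=\emptyset$ then $v\in D(M)$.

For the Tutte matrix, (a), (b) and the converse of (b) always hold, and $B=D$ when $R=S$. For every $J$,
$$\mathbb E|x(M^v)-x(M')|+\mathbb E|y(M^v)-y(M')|=O(\iota_{j',k'}).\tag{3}$$

*Proof.* The set $\Gamma$ is independent of $M'$, and $\mathbb P(|\Gamma\cap S|=i)\le c^i/i!\le C2^{-i}$. Thus
$$\mathbb E[U(M'^{\,\Gamma})-U(M')]=O(\iota_{j',k'}).\tag{4}$$
Row $v$ is supported on $\Gamma$, so
$$D(M'^{\,\Gamma})\subseteq D(M^v)\subseteq D(M'),\qquad B(M')\subseteq B(M^v)\setminus v\subseteq B(M'^{\,\Gamma}).$$
This proves (3).

Call $w\in\Gamma$ *bad* if deleting the columns $\Gamma\setminus w$ from $M'$ changes whether $w\in D$ or whether $w\in B$. The event $w\in\Gamma$ has probability $p$ and is independent of $(M',\Gamma\setminus w)$. By monotonicity, the expected number of bad vertices is therefore at most the left side of (4). Suppose there are none.

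We have $v\in B(M)$ exactly when row $v$ annihilates $\ker M'$. This holds if $\Gamma$ misses $D(M')$. If $w\in\Gamma\cap D(M')$, then some kernel vector is nonzero at $w$ and zero on $\Gamma\setminus w$, and row $v$ does not annihilate it. This proves (a).

In (b), no row $w\in\Gamma$ of $M'^{\,\Gamma}$ lies in the span of the other rows. So the unit vectors indexed by $\Gamma$ lie in the column space of $M'^{\,\Gamma}$. Column $v$, without its diagonal entry, thus equals $M'\xi$ for some $\xi$ vanishing on $\Gamma$. Row $v$ annihilates $\xi$ and $A_{vv}=0$, so $v\in D(M)$.

For the Tutte matrix, $\xi^TA\xi=0$ for every $\xi$. Hence if $M\xi$ is the unit vector at $w\in S$, then $\xi_w=0$. It follows that $B(M)$ is the support of the left kernel, which equals $D(M)$ when $R=S$. The indeterminates at $v$ do not occur in $M'$. This gives (a), and shows that column $v$ has the form $M'\xi$ exactly when $\Gamma\cap B(M')=\emptyset$. In that case row $v$ applied to $\xi$ gives $-\xi^TA\xi=0$. This proves (b) and its converse. ∎

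For a function $f$ on $\{0\le x\le y\le r\}$, let $\|f\|$ be its supremum norm plus its Lipschitz constant.

**Lemma 5.** At $(j,k)$ with $k\ge1$,
$$\mathbb E[(y-re^{-x})f(x,y)]=O(\|f\|\varepsilon_{j,k}),\tag{5}$$
$$\mathbb E[(x/s-e^{-y})f(x,y)]\ge-C\|f\|\varepsilon_{j,k}\qquad\text{if }f\ge0.\tag{6}$$
In particular, $\mathbb E(y-re^{-x})^2=O(\varepsilon_{j,k})$.

*Proof.* Let $x',y'$ belong to $M-v$. By (3) and the definition of $\iota_{j,k}$,
$$\mathbb E|x-x'|+\mathbb E|y-y'|=O(\varepsilon_{j,k}).\tag{7}$$
So, up to $O(\|f\|\varepsilon_{j,k})$, Lemma 4(a) identifies $\mathbb E[\mathbf 1_{v\in B}f(x,y)]$ with $\mathbb E[(1-p)^{|D(M-v)|}f(x',y')]$, and hence with $\mathbb E[e^{-x}f(x,y)]$. Averaging over $v\le j$ gives (5). Using Lemma 4(b) and averaging over $v\le k$ gives (6). ∎

## 3. The deterministic equations

For $0\le s\le r$, define $u$ by $ue^u=r$, and put $F(x)=s\exp(-re^{-x})$. Let $\bar x$ be the smallest fixed point of $F$, and set
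$$\bar y=re^{-\bar x},\qquad a=e^{-\bar y},\qquad b=e^{-\bar x}.$$
Thus $\bar x=sa$ and $\bar y=rb$. At $r=s=c$ these are the $a,b$ of Section 1. We claim that
$$\bar x\le u\le\bar y,\qquad\text{and}\qquad F'(\bar x)=\bar x\bar y<1\ \text{ unless }(r,s)=(e,e).\tag{8}$$

This is clear for $s=0$. For $s>0$, the fixed points solve $\log x+re^{-x}=\log s$. The left side equals $\log r$ at $u$ and has derivative $(1-rxe^{-x})/x$.

* If $r\le e$, the derivative is positive except at $(r,x)=(e,1)$. In particular, $\bar x=\bar y=u$ when $s=r\le e$.
* If $r>e$, then $rue^{-u}=u^2>1$. On $(0,u]$ the derivative is first positive and then negative, and $\bar x$ lies in the first part.

This proves (8), and shows that $\bar x,\bar y$ are smooth away from $(e,e)$.

Put $\Psi(r,s)=\bar x\bar y+se^{-\bar y}+re^{-\bar x}-r$. This expression is stationary in $\bar x$ and $\bar y$, so
$$\partial_s\Psi=a,\qquad\partial_r\Psi=b-1,\qquad\Psi(r,0)=0,\qquad\Psi(c,c)=c(1-2\mu).$$
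Define $Y_{j,k}=\mathbb EN(A_{j,k})-\Psi(pj,pk)/p$. The next two sections prove that $Y_{n,n}=O(\Delta)$.

## 4. The mean for $c\le e$

Write $N_j,D_j,B_j,x_j,u_j,a_j$ for the quantities at $(j,j)$, so that $a_j=e^{-u_j}$. Put
$$\lambda_j=\max(1-pj/e,\ p^{2/5}),\qquad d_j=p\lambda_j^{-3/2}.$$
Then $\sum_jd_j=O(n^{1/5})$. The sum is $O(1)$ when $c$ is bounded away from $e$.

**Lemma 6.** For $C\le j\le n$ there is $k\le j$ such that, at $(j,k)$,
$$\varepsilon_{j,k}=O(p/\lambda_j),\qquad\mathbb EU=O(p/\lambda_j^2),\qquad\mathbb EU^2+\mathbb E(x-u_j)^2=O(d_j).$$

*Proof.* Put $\delta=1-r/e$. We first show that for $1\le k\le j$,
$$\delta\,\mathbb EU+\mathbb EU^3\le C\big(p(j-k)+\varepsilon_{j,k}\big).\tag{9}$$
Let $x^*\in[0,u]$ solve $re^{-x^*}-x^*=U$. It is a Lipschitz function of $U$, and $U/(1+e)\le u-x^*\le U$. Let $F_0(t)=r\exp(-re^{-t})$. With $z=re^{-t}\in[0,e]$,
$$1-F_0'(t)=1-(1-\delta)ze^{1-z}\ge\kappa\big(\delta+(z-1)^2\big).$$
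Integrating over $[x^*,u]$ gives $F_0(x^*)-x^*\ge\kappa(\delta U+U^3)$. Here we use that $\delta\geq\frac12$ if $r\le1$, while $|dz/dt|\ge1/e$ if $r\ge1$.

On the other hand, with $\ell=\ell(x,x^*)$,
$$y-re^{-x}=(x-x^*)(1+r\ell),\qquad F_0(x^*)-x^*=re^{-y}-x+(y-re^{-x})\frac{1+re^{-U}\ell}{1+r\ell}.$$
Take expectations in the second identity. Then (5), and (6) with $f=1$, give (9). The first identity gives $|x-u|\le|y-re^{-x}|+U$, so
$$\mathbb E(x-u)^2=O(\varepsilon_{j,k}+\mathbb EU^2).\tag{10}$$

Let $C_0\ge1$ be a constant chosen below. Let $K$ be the maximum of $\lambda_jh_{j,j-T}/(pT)$ over all $j\le n$ and integers $T\ge C_0/\lambda_j$. Consider such a pair with $2T<j$. Since $\lambda_{j-1}\ge\lambda_j$, (2) provides $k\in[j-2T,j-T]$ with $\varepsilon_{j,k}\le Cp(1+K/\lambda_j)$. At this $k$, (9) gives
$$\delta\,\mathbb EU+\mathbb EU^3\le C_1pT(1+K/C_0),\tag{11}$$
where $C_1\geq 1$ does not depend on $C_0$.

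Suppose $K>2$, and take a maximising pair. Then $2T<j$, because $h_{j,j-T}\le pj$. Also $\mathbb EU\ge h_{j,j-T}=KpT/\lambda_j$. If $\lambda_j=\delta$, then $\delta\,\mathbb EU\ge KpT$. If $\lambda_j=p^{2/5}$, then $\mathbb EU^3\ge K^3pT\cdot p^2/\lambda_j^5\ge KpT$. In both cases $K\le C_1(1+K/C_0)$. Choosing $C_0=2C_1$ shows that $K=O(1)$.

Now take $T=\lceil C_0/\lambda_j\rceil$, which satisfies $2T<j$ for $j\ge C$. The corresponding $k$ has $\varepsilon_{j,k}=O(p/\lambda_j)$ and $\mathbb EU\le h_{j,j-2T}=O(p/\lambda_j^2)$. By (11), $\mathbb EU^3=O(p/\lambda_j)$. Cauchy–Schwarz and (10) finish the proof. ∎

**Proposition 7.** For $c\le e$ we have $\mathbb E(x_j-u_j)^2=O(d_j)$ and $Y_{n,n}=O(1+\sum_jd_j)$.

*Proof.* Let $v=j+1$. Together with the first assertion we prove, for $j<n$,
$$\mathbb P(v\in B_{j+1})=\mathbb Ee^{-x_j}+O(d_j),\qquad\mathbb P(v\in B_{j+1}\setminus D_{j+1})=O(p/\lambda_j^2).\tag{12}$$
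For bounded $j$ these statements hold because $x_j,u_j=O(p)$ and $v$ has no neighbour in $[j]$ with probability $1-O(p)$. Otherwise take $k$ from Lemma 6. Since $D(A_{j,k})\subseteq D_j\subseteq B(A_{j,k})$, the first assertion follows.

Apply Lemma 4 to $M=A[[j+1],[k]\cup\{v\}]$, and discard its exceptional event. We have
$$D(M)\subseteq D_{j+1}\subseteq B_{j+1}\subseteq B(M).$$
Let $Q=B(A_{j,k})\setminus D(A_{j,k})$.

* If $v\in B_{j+1}\setminus D_{j+1}$, then $\Gamma$ meets $Q$. This has probability at most $\mathbb EU$.
* If $\Gamma\cap D_j=\emptyset$, then $v\in B_{j+1}$. Conversely, if $v\in B_{j+1}$, then $\Gamma\cap D_j\subseteq Q$ and $|\Gamma\cap D_j|\ne1$. The probability that $|\Gamma\cap Q|\ge2$ is at most $\mathbb EU^2$.

This proves (12).

Put $\beta_j=\mathbb E|D_j|/j-a_j$ and $\beta_0=0$. Taylor expansion gives $\mathbb Ee^{-x_j}=a_j-u_j\beta_j+O(d_j)$. By (1) and (12),
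$$Y_{j+1,j+1}-Y_{j,j}=\beta_{j+1}-u_j\beta_j+O(d_j),\qquad\beta_{j+1}+u_j\beta_j=O(p/\lambda_j^2).$$
With $w_j=(1-u_j)/(1+u_j)=O(\lambda_j)$, we have
$$\beta_{j+1}-u_j\beta_j=w_j(\beta_{j+1}+u_j\beta_j)+(1-w_j)(\beta_{j+1}-\beta_j).$$
The first term is $O(d_j)$. The second sums to $O(1)$ by summation by parts. ∎

## 5. The mean for $c>e$

In this section $r\geq1$, and $(r,s)$ stays at a fixed positive distance from $(e,e)$.

**Lemma 8.** For Lipschitz $f\ge0$, we have $\mathbb E[(x-\bar x)f(x)]\ge-Cs\|f\|\varepsilon_{j,k}$ at $(j,k)$.

*Proof.* Since $e^{-y}-\exp(-re^{-x})=-(y-re^{-x})\ell(y,re^{-x})$, Lemma 5 gives the stated inequality with $x-F(x)$ in place of $x-\bar x$. By (8), the smooth function $(x-F(x))/(x-\bar x)$ is at least $\kappa$ on $[0,\bar x+\kappa]$.

Let $\chi$ be a Lipschitz cutoff with values in $[0,1]$, equal to $1$ on $[0,\bar x]$ and to $0$ beyond $\bar x+\kappa$. Then $(x-\bar x)f\ge(x-\bar x)f\chi=(x-F(x))\tilde f$, where $\tilde f\ge0$ and $\|\tilde f\|\le C\|f\|$. ∎

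By (1) and Lemma 4, with expectations at $(j,k)$,
$$Y_{j,k}-Y_{j,k-1}=\mathbb E(x-\bar x)/s+O(p)\qquad(k\geq1),\tag{13}$$
$$Y_{j,k}-Y_{j-1,k}=-\mathbb E[(x-\bar x)\ell(x,\bar x)]+O(\iota_{j-1,k})\qquad(k<j).\tag{14}$$

Put $Z_j=1+|Y_{j,j}|$ and $d_{j,k}=\varepsilon_{j,k}+|\mathbb E(x-\bar x)|/s$. Suppose that $r\ge e+\kappa$. Sum (13) over $k$, and use Lemma 8 with $f=1$. This gives
$$Y_{j,j}\ge-C,\qquad\sum_{k=1}^jd_{j,k}\le CZ_j.\tag{15}$$
Applying Lemma 8 to $\|f\|\pm f$ gives $\mathbb E[(x-\bar x)f(x)]=O(\|f\|d_{j,k})$ for every Lipschitz $f$. Since $y-\bar y=(y-re^{-x})-r(x-\bar x)\ell(x,\bar x)$, we obtain
$$|\mathbb E(x-\bar x)|+|\mathbb E(y-\bar y)|+\mathbb E(x-\bar x)^2+\mathbb E(y-\bar y)^2=O(d_{j,k}).\tag{16}$$

Let $\bar h_j$ be the value of $\bar y-\bar x$ at $(r,r)$. Average (16) over $k\in[j-2T,j-T]$ and over $k\in[j-T,j]$. Monotonicity of $h$ and (15) give
$$|h_{j,j-T}-\bar h_j|\le C(pT+Z_j/T)\qquad(T\ge1).\tag{17}$$
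This is trivial when $2T\ge j$.

**Proposition 9.** For $c>e$ we have $Z_n=O(1)$.

*Proof.* We join $(n,n)$ to the subcritical diagonal by a random path that avoids the critical point. Let $\eta>0$ be a small constant, and let $\rho$ be uniform on $[1+\eta,1+2\eta]$. Put $j_0=\lceil e/p\rceil$ and $k_j=\lceil n-\rho(n-j)\rceil$. Follow $(j,k_j)$ from $j=n$ down to $j_0$. Then delete rows until reaching $(k_{j_0},k_{j_0})$, where $Y=O(1)$ by Proposition 7.

*Step 1: the choice of $\eta$.* On the first leg, $\bar x<1\le u$, so $u-\bar x\ge\kappa(r-e)$. At $x=u$, the function $x-F(x)$ has value $u(1-s/r)$ and derivative $1-u^2s/r\le1-s/r$. Hence
$$0=\bar x-F(\bar x)\ge\bar x(1-s/r)-C(u-\bar x)^2,$$
and $u-\bar x\ge\kappa\sqrt{r-s}$. These constants do not depend on $\eta$. Since $\eta(c-r)-p\le r-s\le2\eta c$, the two bounds give $u-\bar x\ge\kappa\sqrt\eta$. By Jensen's inequality,
$$s\,\ell(u,\bar x)\ge\frac sr\,u\,e^{(u-\bar x)/2}\ge(1-2\eta c)e^{\kappa\sqrt\eta}>1+3\eta$$
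for small $\eta$, which we now fix.

The decreasing function $q(x)=\ell(x,\bar x)-\rho/s$ is therefore positive on $[0,u+\kappa]$. If $x>u+\kappa$, then $y-re^{-x}>\kappa$, and by Lemma 5 this has probability $O(\varepsilon_{j,k_j})$. Applying Lemma 8 to $\max(q,0)$ gives
$$\mathbb E[(x-\bar x)q(x)]\ge-C\varepsilon_{j,k_j}.\tag{18}$$

*Step 2: summing along the path.* Let $g_j=\mathbb E(x-\bar x)/s$ at $(j,k_j)$. Each step of the first leg deletes one or two columns and then one row. By (3), (13) and (14), we have $g_j-g_{j-1}=O(\varepsilon_{j,k_j})$ and
$$Y_{j,k_j}-Y_{j-1,k_{j-1}}=(k_j-k_{j-1}-\rho)g_j-\mathbb E[(x-\bar x)q(x)]+O(\varepsilon_{j,k_j}).$$
The partial sums of $k_j-k_{j-1}-\rho$ are bounded. So summation by parts and (18) bound the total contribution of this leg from above by $C+C\sum_j\varepsilon_{j,k_j}$.

On the second leg, each increment (14) is at most $C\varepsilon_{j,k_{j_0}}$, by Lemma 8. The index $k_{j_0}$ takes each value with probability $O(1/n)$, and $\sum_k\varepsilon_{j,k}\le C$. Hence this leg contributes at most $C$ on average over $\rho$.

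*Step 3: averaging.* For $m=n-j$, the integer $j-k_j$ takes each value with probability at most $1/(\eta m)$. Using also the lower bound in (15),
$$Z_n\le C+C\sum_{m=1}^{n-j_0}\frac1m\sum_{\eta m-1\le T\le2\eta m}\varepsilon_{n-m,\,n-m-T}.$$
Each inner sum is $O(1)$. So $Z_n=O(\log n)$, uniformly for $c$ in compact subsets of $(e,\infty)$. For $m\le(n-j_0)/2$, (2) and (17) also bound the inner sum by $C(pm+(Z_{n-m}+Z_{n-m-1})/m)$. Therefore
$$Z_n\le C+C\sum_{m\le(n-j_0)/2}\min\Big(\frac1m,\frac{Z_{n-m}+Z_{n-m-1}}{m^2}\Big).\tag{19}$$

Keep $p$ fixed, and let $n'$ maximise $Z_j-\sqrt{n-j}$ over $j_0+(n-j_0)/4\le j\le n$. The logarithmic bound gives $n-n'=O(\log^2n)$, so (19) applies with $n'$ in place of $n$. Every term $Z_{n'-m}$ occurring there is at most $Z_{n'}+\sqrt m$. Thus $Z_{n'}\le C+C\log Z_{n'}$, and $Z_n\le Z_{n'}=O(1)$. ∎

## 6. The characteristic function

In this section $A$ is the Tutte matrix and $|\theta|\le\pi/2$. Put $\omega_k=e^{-\kappa n\theta^2}$ for $k\ge n/2$, and $\omega_k=1$ otherwise.

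Fix $(j,k)$ and a set $V_0\subseteq[k]$ omitting at most one element. A *gadget* is a component of $G[[j]]$ that lies in $V_0$ and is isomorphic either to the 7-vertex path or to $K_{1,5}$ with one edge subdivided. These two trees have nullities $1$ and $3$, and both have $|D|=|B|=4$. Let $\mathcal F$ be generated by the vertex sets of the gadgets and the graph outside them.

**Lemma 10.** If $X$ is $\mathcal F$-measurable and $|X|\le Cn$, then at $(j,k)$,
$$|\mathbb E[Xe^{i\theta N}]|\le C(\mathbb E|X|+1/n)\,\omega_k.$$

*Proof.* Assume $k\ge n/2$. Given $\mathcal F$, the gadgets are independent, and each takes either type with a fixed positive probability. If there are $g$ gadgets, then $|\mathbb E[e^{i\theta N}\mid\mathcal F]|\le e^{-\kappa g\theta^2}$. We have $\mathbb Eg\asymp n$, so (F3) gives $\mathbb P(g<\kappa n)\le e^{-\kappa n}$. The bound follows after decreasing $\kappa$. ∎

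The variables $x,y$ are $\mathcal F$-measurable. If $v\notin V_0$, so are $x(M-v)$, $y(M-v)$, $\mathbf 1_{v\in D}$ and $\mathbf 1_{v\in B}$. All remainders in the next proof are functions of these variables multiplied by $e^{i\theta N}$, and we estimate them by Lemma 10.

**Proposition 11.** We have $\sigma^2>0$ and
$$\big|\mathbb Ee^{i\theta(n-2\nu)}-e^{i\theta(1-2\mu)n-2\sigma^2n\theta^2}\big|\le C(\Delta|\theta|+n|\theta|^3)e^{-\kappa n\theta^2}.\tag{20}$$

*Proof.* We construct numbers $\varphi_0=1,\varphi_1,\dots,\varphi_n$ with $\varphi_n=\mathbb Ee^{i\theta(n-2\nu)}+O(|\theta|\omega_n)$ and
$$\varphi_k=\varphi_{k-1}e^{i\theta\alpha_k-\theta^2L_k/2}+O\big(|\theta|(\theta^2+d_k)\omega_{k-1}\big).\tag{21}$$
The real coefficients will satisfy $L_k\ge0$ and
$$\sum d_k=O(\Delta),\quad\sum\alpha_k=(1-2\mu)n+O(1),\quad\sum L_k=4\sigma^2n+O(1),\quad\sum_{k>n/2+1}L_k\ge\kappa n.$$
Iterating (21) then gives (20): early errors are damped by the later factors, and late errors contain $\omega_n$.

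Below, $\approx$ means equality up to $O((\theta^2+d_k)\omega_k)$ at the current index. We repeatedly use $|\theta|\sqrt{d_k}\le\theta^2+d_k$.

**Case $c\le e$.** Use the notation of Section 4, with $a=a_j$ and $u=u_j$. Put
$$\phi_j=\mathbb Ee^{i\theta N_j},\qquad P_j=\mathbb E[(|D_j|/j-a_j)e^{i\theta N_j}],\qquad\chi_j=\mathbb E[(1-p)^{|D_j|}e^{i\theta N_j}],$$
with $P_0=0$. Proposition 7 gives $\chi_j\approx a\phi_j-uP_j$ and $uP_j=O(\sqrt{d_j}\,\omega_j)$. By (1) and Lemma 4,
$$\phi_{j+1}=e^{i\theta}\chi_j+e^{-i\theta}(\phi_j-\chi_j),\qquad P_{j+1}=e^{i\theta}\chi_j-a_{j+1}\phi_{j+1}.$$
Consequently $P_{j+1}\approx2i\theta a(1-a)\phi_j-uP_j$, and
$$\phi_{j+1}=\big(1+i\theta(2a-1)-\theta^2/2\big)\phi_j-2i\theta uP_j+O\big(|\theta|(\theta^2+d_j)\omega_j\big).$$
Substituting shows that $\varphi_j=\phi_j-2i\theta u_jP_j/(1+u_j)$ satisfies (21) with
$$\alpha_{j+1}=2a-1,\qquad L_{j+1}=4a(1-a)\frac{1-u}{1+u}.$$
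The second expression is positive for $0<r<e$. Since $du/dr=a/(1+u)$, the two expressions are the $r$-derivatives of $\Psi(r,r)$ and $4u(1-a)-2u^2$. At $r=c$ these functions equal $c(1-2\mu)$ and $4c\sigma^2$, as required.

**Case $c>e$.** Work at $(n,k)$, with $d_k=d_{n,k}$. By (15) and Proposition 9, $\sum d_k=O(1)$. Put
$$\varphi_k=\mathbb Ee^{i\theta N},\qquad P=\mathbb E[(|D|/k-a)e^{i\theta N}],\qquad Q=\mathbb E[(|B|/n-b)e^{i\theta N}].$$
For a vertex $v$, let $M'=M-v$, $a'=(1-p)^{|B(M')|}$ and $b'=(1-p)^{|D(M')|}$. Given $M'$, the event $v\in B$ has probability $b'$. Its subevent $v\in D$ has probability $a'\mathbf 1_{v\le k}$. Let $\chi=N(M)-N(M')=\mathbf 1_{v\in D}+\mathbf 1_{v\in B}-1$. Then
$$\operatorname{Cov}(\mathbf 1_{v\in D},\chi\mid M')=a'(2-a'-b')\mathbf 1_{v\le k},\qquad\operatorname{Cov}(\mathbf 1_{v\in B},\chi\mid M')=(1-b')(b'+a'\mathbf 1_{v\le k}).$$

Insert $e^{i\theta N}=e^{i\theta N(M')}(1+i\theta\chi+O(\theta^2))$ into $\mathbb E[(\mathbf 1_{v\in D}-a')e^{i\theta N}]$ for $v\le k$, and into $\mathbb E[(\mathbf 1_{v\in B}-b')e^{i\theta N}]$ for $v\le n$. The zeroth-order terms vanish. By (7) and (16), we have $a'=a-a(y-\bar y)$ and $b'=b-b(x-\bar x)$ up to $L^1$ errors $O(d_k)$. Averaging over $v$ gives
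$$P+caQ\approx i\theta\,a(2-a-b)\varphi_k,\qquad Q+sbP\approx i\theta\,(1-b)\frac{\bar x+\bar y}{c}\,\varphi_k.$$
The determinant $1-csab=1-\bar x\bar y$ is bounded away from zero. Hence $P\approx i\theta\gamma\varphi_k$, where
$$\gamma=a\,\frac{2-a-b-(1-b)(\bar x+\bar y)}{1-\bar x\bar y}.$$
By (1), $\varphi_{k-1}=\varphi_k+(e^{-i\theta}-1)(a\varphi_k+P)$. This yields (21) with $\alpha_k=a$ and
$$L_k=2\gamma-a(1-a)=\frac{aH}{1-\bar x\bar y},\qquad H=(1-a)(1+\bar x\bar y)-2(1-b)(\bar x+\bar y-1).$$

The sum of the $\alpha_k$ is as required, because $\partial_s\Psi=a$. For the $L_k$, put
$$V=\bar x(2-a-b)+(\bar x+\bar y)(1-b-\bar x).$$
At fixed $r=c$, the derivatives of $\bar y,a,b$ with respect to $\bar x$ are $-\bar y,\ a\bar y,\ -b$. These give $dV/d\bar x=H$. Also $d\bar x/ds=a/(1-\bar x\bar y)$, so $L_k=dV/ds$. Finally, $V=0$ at $s=0$ and $V=4c\sigma^2$ at $s=c$.

It remains to prove $H>0$. This is clear for $\bar x=0$. Otherwise $0<\bar x<1/\bar y<1$ by (8). The function $g(t)=(1-e^{-t})/\sqrt t$ increases on $(0,1]$, so
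$$H>2(1-a)\sqrt{\bar x\bar y}-2(1-b)\bar y=2\bar y\sqrt{\bar x}\,\big(g(\bar y)-g(\bar x)\big)\ge2\sqrt{\bar x\bar y}\ \zeta(\bar y),$$
where $\zeta(t)=1-e^{-t}-t(1-e^{-1/t})$. We have $\zeta(1)=\zeta(\infty)=0$. Moreover, $\zeta''(t)=t^{-3}e^{-1/t}-e^{-t}$ has the sign of $t-1/t-3\log t$, which is first negative and then positive on $(1,\infty)$. So $\zeta\ge0$ on the convex tail, and hence also on the concave part. ∎

## 7. Proofs of the limit theorems

**Theorems 1 and 2, except part 4.** Propositions 7 and 9 give $\mathbb E\operatorname{rk}A=2\mu n+O(\Delta)$ for every $J$. By (F1), this includes $2\nu$.

Let $A^*$ be the symmetric matrix of $G$ with independent indeterminate weights over $\mathbb Q$. We claim that $\operatorname{rk}A^*\ge\operatorname{rk}A$ for every $\mathbb F$ and $J$. A nonzero term of a $t\times t$ minor of $A$ gives $t$ arcs forming vertex-disjoint directed paths and cycles. Replace each path with $l$ arcs by $\lceil l/2\rceil$ disjoint edges, and regard 2-cycles as edges. We obtain disjoint edges and cycles covering at least $t$ vertices. In the corresponding principal minor of $A^*$, their monomial has coefficient $\pm2^{\#\text{cycles}}$. This proves the claim. Therefore
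$$\mathbb E|\operatorname{rk}A-2\nu|\le\mathbb E(\operatorname{rk}A^*-\operatorname{rk}A)+\mathbb E(\operatorname{rk}A^*-2\nu)=O(\Delta).$$

For fixed $J$, gadgets contribute nothing to $2\nu-\operatorname{rk}A$, by (F2). Lemma 10 with $X=(e^{i\theta(2\nu-\operatorname{rk}A)}-1)/\theta$ thus shows that (20) also holds with $\operatorname{rk}A$ in place of $2\nu$.

Esseen's smoothing inequality gives part 2, since
$$\int(\Delta+n\theta^2)e^{-\kappa n\theta^2}d\theta=O(\Delta/\sqrt n).$$
Part 3 follows by inserting (20) into
$$\mathbb P(\nu=k)=\frac1\pi\int_{-\pi/2}^{\pi/2}e^{-i\theta(n-2k)}\,\mathbb Ee^{i\theta(n-2\nu)}\,d\theta.$$
The variance asymptotics follow from part 2, with uniform integrability supplied by (F3). ∎

These estimates are uniform for $c$ in compact subsets of $(e,\infty)$. With $\Delta=n^{1/5}$, they are also uniform in compact subsets of $(0,e]$.

**Theorem 3.** Fix $t\in\mathbb R$. Let $f_n(h)=\mathbb Ee^{it(X-\mu n)/\sqrt n}$ in $G(n,\lfloor cn/2+h\sqrt n\rfloor)$, with the edge count truncated to its possible range. Adding an edge changes $X$ by at most $1$, so $|f_n(h)-f_n(h')|\le|t|(|h-h'|+n^{-1/2})$. Thus every subsequence has a further subsequence converging locally uniformly to a bounded continuous $f$.

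For $g\le0$, apply the central limit theorem just proved with $c+2g/\sqrt n$ in place of $c$. Section 3 gives $d\mu/dc=ab/2$, taken from the left at $c=e$. Conditioning on the number of edges gives
$$\mathbb Ef\big(g+\sqrt{c/2}\,Z\big)=e^{itabg-t^2\sigma^2/2},\qquad Z\sim\mathcal N(0,1).$$
Both sides are entire in $g$, so the identity holds for all real $g$. It is also satisfied by the bounded function $h\mapsto e^{itabh-t^2\tau^2/2}$. Gaussian convolution is injective on bounded continuous functions. Hence $f_n(0)\to e^{-t^2\tau^2/2}$.

In $G(n,p)$, the event $|E(G)|=\lfloor cn/2\rfloor$ is $\mathcal F$-measurable and has probability of order $n^{-1/2}$. Lemma 10 therefore gives $|\mathbb Ee^{2i\theta\nu}|\le Ce^{-\kappa n\theta^2}$ in $G(n,\lfloor cn/2\rfloor)$, for $|\theta|\le\pi/2$. This forces $\tau^2>0$. It also gives the local limit theorem, by Fourier inversion and dominated convergence. The moment statements follow from (F3). ∎

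## 8. The critical correction

Let $c=e$. To prove part 4 in Theorems 1 and 2, it remains to show that
$$\mathbb EN(A)\ge(3/e-1)n+\kappa n^{1/5}.\tag{22}$$

Repeatedly delete a leaf together with its neighbour. What remains consists of $I$ isolated vertices and the *Karp–Sipser core*, which has minimum degree at least $2$. By (F2), $N(A)\ge I$. We use the following consequence of [3, Theorem 1].

> **(BC)** There is $C$ such that, with probability at least $1/2$ for large $n$, the core of $G(n,e/n)$ has $n_0$ vertices and degree sum $L_0$ with both $n_0/n^{3/5}$ and $(L_0-2n_0)/n^{2/5}$ in $[1/C,C]$.

We work with the multigraph having a Poisson number of edges, of mean $n^2p/(2(1-p))$, each with independent uniform endpoints. It is simple with probability bounded below, and conditioned on this it is exactly $G(n,p)$. So the event in (BC) has probability at least $\kappa$ for the multigraph. Its underlying simple graph is $G(n,p+O(p^2))$, whose expected nullity is within $O(1)$ of that for $G(n,p)$. It therefore suffices to bound $\mathbb EI$ from below for the multigraph.

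**An approximate submartingale.** Condition on the degrees, and expose the uniform pairing of half-edges one pair at a time, discarding each exposed pair. Call an unpaired half-edge of a deleted vertex an *orphan*. If there is an orphan, pair it. Otherwise, pair the half-edge of a leaf and delete both endpoints. Stop when there are neither orphans nor leaves.

Let $L$ be the current number of unpaired half-edges. Following the variational formula of [2], put
$$\mathcal H(x)=Lx^2+\sum_{v\text{ undeleted}}\big(2(1-x)^{\deg v}-1\big),\qquad H=\min_{0\le x\le1}\mathcal H(x),$$
where $\deg v$ counts the unpaired half-edges at $v$.

Let $\xi=(1-x)^{k-1}$ if the newly exposed partner belongs to an undeleted vertex of degree $k$, and $\xi=0$ if it is an orphan. The two kinds of step change $\mathcal H(x)$ by $2x(\xi-x)$ and $-2(1-x)(\xi-x)$, respectively.

Since $\mathcal H'(0)\le0\le\mathcal H'(1)$ and $\mathcal H''\ge2L$, the minimiser satisfies $\mathcal H'(x)=0$. At this $x$, the conditional mean of $\xi$ is $x+O(1/L)$. After the step, the derivative at $x$ is $O(d_{\max})$, where $d_{\max}$ is the initial maximum degree. Minimising again therefore loses only $O(d_{\max}^2/L)$. Summing over the steps gives
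$$\mathbb EH_{\rm end}\ge\mathbb EH_{\rm start}-O(\log^3n).$$

Initially each degree is within $O(1/n)$ of $\operatorname{Poisson}(e)$ in total variation. Hence $\mathbb E\mathcal H(1/e)=(3/e-1)n+O(1)$ and $\mathbb E\mathcal H'(1/e)=O(1)$. Adding an edge changes $\mathcal H'(1/e)$ by $O(1)$, so its variance is $O(n)$ by the Poisson Poincaré inequality. Also $L\ge n$ except with exponentially small probability. The bound $H\ge\mathcal H(1/e)-\mathcal H'(1/e)^2/(4L)$ now gives $\mathbb EH_{\rm start}\ge(3/e-1)n-O(1)$.

At the end, $H_{\rm end}=I+H_{\rm core}$. Thus
$$\mathbb EI\ge(3/e-1)n-\mathbb EH_{\rm core}-O(\log^3n).\tag{23}$$

**The degrees in the core.** Condition on $n_0$ and $L_0$. An empty core has $H_{\rm core}=0$, so assume $n_0\ge1$. If the core is replaced by any multigraph of minimum degree at least $2$ on the same vertices, the same leaf removals remain valid. Its degrees are therefore those of $L_0$ balls thrown into $n_0$ bins, conditioned on at least two balls in each bin.

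Let $m_k$ be the conditional expected number of vertices of degree $k$, and let $\psi(t)=\sum m_kt^k$. For every $x\in[0,1]$,
$$\mathbb E[H_{\rm core}\mid n_0,L_0]\le\bar{\mathcal H}(x):=L_0x^2+2\psi(1-x)-\psi(1).$$
For $k\ge2$, the number $k!\,m_k$ is proportional to the coefficient of $t^{L_0-k}$ in $(e^t-1-t)^{n_0-1}$. This sequence is log-concave, since convolution preserves log-concavity.

*Claim A: $\min\bar{\mathcal H}\le0$ always.*

Write $\psi''(t)=\sum\gamma_it^i/i!$, with $\gamma_i=(i+2)!\,m_{i+2}$. For $n_0\geq2$, the function $\Lambda=\psi'''/\psi''$ is the mean of the nonincreasing ratios $\gamma_{i+1}/\gamma_i$ under the weights $\gamma_it^i/i!$. So $\Lambda$ is nonnegative and nonincreasing. This also holds for $n_0=1$, when $\Lambda=(L_0-2)/t$.

Put $g=\psi'/L_0$, and choose $t$ with $g(t)=1-t$. Convexity gives $g(t)\le t$, so $t\ge1/2$. Consider the distribution functions
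$$g_1(z)=\frac{g(tz)}{1-t},\qquad g_2(z)=\frac{g(t+(1-t)z)-g(t)}t\qquad(0\le z\le1).$$
We have $(\log g_1')'\ge t\Lambda(t)\ge(1-t)\Lambda(t)\ge(\log g_2')'$. So $g_1'/g_2'$ is nondecreasing, which implies $g_1\le g_2$. Therefore
$$\bar{\mathcal H}(1-t)=L_0\,t(1-t)\int_0^1(g_1-g_2)\le0.$$

*Claim B: $\min\bar{\mathcal H}\le-\kappa n^{1/5}$ on the event in (BC).*

Here $m_3\le L_0-2n_0$ and $m_2\ge n_0-(L_0-2n_0)$, so $z=3m_3/m_2=o(1)$. Log-concavity gives $m_k\le2m_2z^{k-2}/k!$. Hence $L_0-2n_0=\sum(k-2)m_k\le Cm_2z$, and so $m_2z^2\ge\kappa n^{1/5}$.

At $x=\frac12-\frac z{16}$, the quantity $kx^2+2(1-x)^k-1$ equals $z^2/64$ for $k=2$. It equals $-3z/32+O(z^2)$ for $k=3$ and $1/8+O(z)$ for $k=4$. It is always at most $k+1$. Thus
$$\bar{\mathcal H}(x)\le m_2z^2\Big(\frac1{64}-\frac1{32}+\frac1{96}+O(z)\Big)=-\Big(\frac1{192}+o(1)\Big)m_2z^2 .$$

The two claims give $\mathbb EH_{\rm core}\le-\kappa n^{1/5}$. With (23), this proves (22). ∎
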